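# A Convex 3DRISM Bridge Functional for Carbon Nanomaterials in Water

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bridge functional for the three-dimensional reference interaction site model (3DRISM) is constructed from three bulk properties of the solvent: susceptibility, pressure and surface tension. No solute data are fitted. It is proved that with this bridge (i) the equations have exactly one solution for every solute with bounded integrable Mayer functions, (ii) the linear response is exact, (iii) the density around a large Lennard-Jones (LJ) sphere tends to the local-equilibrium profile, (iv) the free energy of a repulsive solute of size $L$ equals the capillary value up to $O(L^{3/2}\sqrt{\ln L})$, and long tubes empty at the Kelvin pressure, and (v) the contact theorem holds for hard spheres of every size. The standard closures, with or without an exponential bridge, are shown to miss the drying in (iii) and (iv) when their direct correlation functions stay bounded. All results are analytical.

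## 1. Introduction

The integral equation theory of liquids obtains the solvent density around a solute from the correlations of the pure solvent [1]. For molecular solvents its most common form is 3DRISM [2,3]. The equations need a closure, and the closure contains an unknown bridge functional. The hypernetted-chain (HNC) closure omits the bridge, and its iterations often diverge. The Kovalenko–Hirata (KH) closure [3] and the partial series expansions (PSE-$n$) [4] are more robust. All of them greatly overestimate the cost of a large cavity in water, which is usually corrected after the calculation, without changing the density [5].

One remedy is to fit the bridge to simulations. Sergiievskyi [6] fitted an exponential function of distance to data for LJ spheres and summed it over the atoms of a carbon nanotube. This placed the first oxygen peak around the spheres accurately and reduced the mean error in its height from about 19% to 7%. Such a bridge acts as an additional short-range potential. It contains no information on the nearby liquid–vapour transition, and it does not guarantee that the equations can be solved.

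Later theories include the transition. These are the coarse-grained bridges of molecular density functional theory [7,8,9] and the theories that follow Lum, Chandler and Weeks (LCW) [10,11,12]. They agree well with simulations, as do recent learned functionals [13]. In their density functional forms, coexistence is described by a free energy with two wells. Convexity, the usual route to uniqueness for a closure [14], is then lost, although the exact equilibrium functional is convex [15]. Total-variation models of solvation [16,17], related to the sharp-interface model [18], have surface tension and can be uniquely solvable [17]. They do not contain the pair correlations of the solvent.

In this paper a bridge is constructed that has the exact pair correlations, drying with the prescribed pressure and surface tension, the contact theorem, and a unique solution. To my knowledge no earlier closure has been shown to combine these properties. The splitting of the density into a slow field and a Gaussian remainder is taken from LCW theory [10,11,19]. The total variation is used as in [16,17,20], and one term of the bridge has the coarse-grained form of [7,8]. The new elements are the choice of that term, which makes the free energy convex without altering the ideal-gas entropy, its combination with the total variation, and the theorems below.

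## 2. Method

### 2.1. Convex bridge functional for the 3DRISM equations

Let the solvent have $N$ sites and number density $\rho$. Write $g_\alpha=1+h_\alpha$ for the site distributions, $v_\alpha=\beta u_\alpha$ for the reduced solute potentials, and $\mathbf e=(1,\dots,1)^T$. The equations are

$$h_\alpha=\sum_\nu\chi_{\alpha\nu}*c_\nu,\qquad g_\alpha=\exp(-v_\alpha+h_\alpha-c_\alpha+B_\alpha), \tag{2.1}$$

where $\chi=\omega+\rho h^{\rm solv}$ is the bulk susceptibility.

Introduce the kernel $\kappa$ with Fourier transform $\hat\kappa(k)=(1+\ell^2k^2)^{-1/4}$. This Bessel kernel is a strictly positive, radial probability density with exponential decay [21]. A bar denotes convolution with $\kappa$. Define

$$M(k)=\hat\chi(k)^{-1}-(1-\hat\kappa^2)I,\qquad Q(\xi,\xi')=\int\hat\xi^\dagger M\hat\xi'\,\frac{d\mathbf k}{(2\pi)^3},\qquad Q(\xi)=Q(\xi,\xi).$$

The letter $M$ also denotes the corresponding convolution operator. The length $\ell$ is chosen in Section 2.3 so that $Q$ is positive.

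Let $\gamma>0$ be the liquid–vapour surface tension and $P\ge0$ the pressure in excess of saturation. Put $\tau=\beta\gamma/\rho$ and $p=\beta P/\rho$. A *vapour fraction* is a function $\psi\in L^{3/2}(\mathbb R^3)$ with $0\le\psi\le1$ and finite

$$J[\psi]=\tau\int|\nabla\psi|+p\int\psi ,$$

where the first integral is the total variation. The proposed bridge functional is

$$\boxed{\;B[h]=\kappa*\big[\ln(1+\bar h)-\bar h\big]-M\big(\psi[h]\,\mathbf e\big),\qquad \psi[h]=\arg\min_\psi\Big\{J[\psi]+\tfrac12Q(h+\psi\mathbf e)\Big\}.\;} \tag{2.2}$$

The first term is evaluated site by site. The functional depends on the solute only through $h$.

Put $\eta=h+\psi\mathbf e$. Since $h-c=\kappa*\bar h-Mh$, equations (2.1) and (2.2) are equivalent to

$$g_\alpha=e^{-v_\alpha+Y_\alpha},\qquad Y=\kappa*\ln\bar g-M\eta,\qquad \psi=\psi[h]. \tag{2.3}$$

To write the free energy, let $s(x)=x\ln x-x+1$ and $D(a,b)=a\ln(a/b)-a+b$. For one site define

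$$S[g]=\iint\kappa(\mathbf r-\mathbf r')\,D\big(g(\mathbf r'),\bar g(\mathbf r)\big)\,d\mathbf r\,d\mathbf r'\ \ge0 .$$

Integration over $\mathbf r'$ gives $\kappa*s(g)-s(\bar g)$, so that

$$\int s(g)=S[g]+\int s(\bar g). \tag{2.4}$$

The function $D$ is jointly convex. Hence $S$ is convex, and so is

$$\mathcal F[g,\psi]=\sum_\alpha S[g_\alpha]+\tfrac12Q(\eta)+J[\psi]+\sum_\alpha\int v_\alpha g_\alpha . \tag{2.5}$$

The solvation free energy is $\rho k_BTF$, where $F=\min\mathcal F$.

A profile $g\ge0$ is *admissible* if $\int s(g_\alpha)<\infty$ for all $\alpha$ and $Q(h)<\infty$. A *solution* is an admissible profile satisfying (2.3).

### 2.2. Investigated systems

The solvent is assumed to have the following properties.

- **(S1)** The entries of $\chi$ are finite radial measures. The symmetric matrix $\hat\chi(k)$ is positive definite for $k\ne0$, and $\hat\chi(0)=\chi_0\mathbf e\mathbf e^T$ with $\chi_0>0$.
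- **(S2)** $\hat\chi(k)=I+O(1/k)$ as $k\to\infty$.
- **(S3)** $\hat\chi^{-1}=O(k^{-2})$ and $\mathbf e^T\hat\chi^{-1}\mathbf e\to1/\chi_0$ as $k\to0$.

Here $\chi_0$ is $\rho k_BT$ times the isothermal compressibility. Condition (S2) allows rigid bonds, and (S3) allows Coulomb interactions in the solvent. Condition (S3) holds if $\hat\chi=\hat\chi(0)+k^2\chi_2+o(k^2)$ with $\chi_2$ positive definite on $\mathbf e^\perp$, which is the usual behaviour of three-site water. No low-density assumption is made.

The solute is assumed to satisfy $e^{-v_\alpha}-1\in L^1\cap L^\infty$. This includes hard bodies and every finite assembly of LJ atoms, in particular finite nanotubes of any chirality.

### 2.3. Parameterization of the bridge functional

Let $\lambda=\sup_k\|\hat\chi(k)\|\ge1$. Let $\theta(k)$ be the positive part of the largest eigenvalue of $I-\hat\chi^{-1}$. Then $\theta\le1-1/\lambda$, and $A=\sup_k k\theta(k)$ is finite by (S2). Choose $\ell>0$ with

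$$2\lambda A^2\ell^2\le1 .$$

Taking equality when $A>0$ leaves no free parameter. With this choice

$$(\theta/\hat\kappa^2)^2=\theta^2+\ell^2k^2\theta^2\le(1-1/\lambda)^2+1/(2\lambda)<1 .$$

Therefore $M\ge m\hat\kappa^2I$ for some $m>0$. By (S2) and (S3), $\|M\|\le C\hat\kappa^2$ for $k\ge1$, $\|M\|\le Ck^{-2}$ for $k\le1$, and $\mathbf e^TM\mathbf e\le C\hat\kappa^2$ for all $k$. Throughout, $C$ denotes constants that may change from line to line. These bounds give

$$m\|\bar\xi\|_2^2\le Q(\xi)\le C\big(\|\bar\xi\|_2^2+\|\xi\|_1^2\big),\qquad \Big|\int\zeta\,\xi_\alpha\Big|\le C\|\zeta\|_{H^1}Q(\xi)^{1/2}. \tag{2.6}$$

The Hardy–Littlewood–Sobolev inequality $\|\bar\xi\|_2\le C\|\xi\|_{3/2}$ and the Sobolev inequality for the total variation give

$$Q(\psi\mathbf e)\le C\|\psi\|_{3/2}^2\le C\Big(\int|\nabla\psi|\Big)^2. \tag{2.7}$$

If $Q(\xi)<\infty$, the Fourier transform of $M\xi$ is integrable on $k\le1$ and square integrable on $k\ge1$. Thus $M\xi\in L^2+L^\infty$.

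The minimizer $\psi[h]$ exists by compactness in the space of functions of bounded variation. It is unique because $Q$ is strictly convex. It is characterized by the inequality

$$J[\psi']-J[\psi]+Q\big(\eta,(\psi'-\psi)\mathbf e\big)\ge0\quad\text{for all vapour fractions }\psi'. \tag{2.8}$$

Two properties of admissible profiles will be used. First, $\bar h\in L^2$ by (2.6), and the negative part of $h$ is in $L^2$ because $s(g)\ge h^2/2$ for $g\le1$. Hence $\kappa*|h|\in L^2$. Second, the set $\{g_\alpha<1/2\}$ has finite volume and $\kappa>0$, so $\bar g_\alpha$ is bounded below by a positive constant. Hence $\ln\bar g\in L^2$.

## 3. Results

### 3.1. Solvability

**Theorem 1.** *For every solvent and solute of Section 2.2, equations (2.1) and (2.2) have exactly one solution. Together with $\psi[h]$ it is the unique minimizer of $\mathcal F$.*

*Proof. Step 1: a minimizer exists.* The pair $g=e^{-v}$, $\psi=0$ has finite $\mathcal F$. Let $v^-$ be the negative part of $v$, which belongs to $L^1\cap L^\infty$. Insert the inequality $D(a,b)\ge ax-b(e^x-1)$, with $x=2v_\alpha^-(\mathbf r')$, into the definition of $S$. Since $\bar g_\alpha\le1+|\bar\eta_\alpha|$,

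$$2\int v_\alpha^-g_\alpha\le S[g_\alpha]+\int\bar g_\alpha\;\kappa*(e^{2v_\alpha^-}-1)\le S[g_\alpha]+C+CQ(\eta)^{1/2}.$$

Therefore $\mathcal F\ge\frac12\sum S[g_\alpha]+\frac14Q(\eta)+J[\psi]-C$. Along a minimizing sequence $S$, $Q(\eta)$ and $J$ are bounded. By (2.4), (2.6), (2.7) and $s(\bar g)\le\bar h^2$, the integrals $\int s(g_\alpha)$ are bounded too.

A subsequence thus converges weakly: $g$ in $L^1(e^{-r}d\mathbf r)$, $\psi$ in $L^2$, and $\eta$ in the Hilbert norm $Q^{1/2}$. By Mazur's lemma, convex combinations converge strongly, and they still form a minimizing sequence. After a further extraction, $g$ and $\bar g$ converge almost everywhere.

Fatou's lemma applies to $S$, to $\int s(g)$ and to the repulsive part of the potential term. The functional $J$ is lower semicontinuous. The attractive part converges, because $v^-g\le[s(g)+e^{tv^-}-1]/t$ for every $t>0$ makes its tails uniformly small. The limit is an admissible minimizer.

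*Step 2: a minimizer is a solution.* Clearly $\psi=\psi[h]$. Let $\xi$ be bounded, with support of finite volume and $g+\xi\ge0$. Bound the concave function $-s(\bar g+\bar\xi)$ by its tangent in (2.4). For any second potential $v'$ this gives

$$\mathcal F_{v'}[g+\xi,\psi]-\mathcal F_v[g,\psi]\le\sum_\alpha\int\Big[s(g_\alpha+\xi_\alpha)-s(g_\alpha)+v'_\alpha(g_\alpha+\xi_\alpha)-v_\alpha g_\alpha-Y_\alpha\xi_\alpha\Big]+\tfrac12Q(\xi). \tag{3.1}$$

Take $v'=v$, let $\xi$ be supported where $v$ is bounded, and replace $\xi$ by $t\xi$. Dividing by $t$ and letting $t\downarrow0$ gives

$$\sum_\alpha\int(\ln g_\alpha+v_\alpha-Y_\alpha)\,\xi_\alpha\ge0$$

by monotone convergence. Positive $\xi$ show that $g_\alpha>0$ almost everywhere on $\{v_\alpha<\infty\}$. The choice $\xi_\alpha=\pm g_\alpha$ on sets of finite volume where $g_\alpha$ and $v_\alpha$ are bounded then gives (2.3). Where $v_\alpha=\infty$, finiteness of $\mathcal F$ forces $g_\alpha=0$.

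*Step 3: every solution has $Y\in L^2$ and $M\eta\in L^2$.* We know that $Y\in L^2+L^\infty$. The set where $g_\alpha<1/2$ or $|v_\alpha|>1$ has finite volume. Outside it, $Y_\alpha=\ln g_\alpha+v_\alpha$ is square integrable, since $(\ln x)^2\le Cs(x)$ for $x\ge1/2$. Finally, $M\eta=\kappa*\ln\bar g-Y$.

*Step 4: uniqueness.* Let $g$ and $g'$ be solutions. Put $\delta=g-g'$ and $\delta_n=\min(g,n)-\min(g',n)\in L^2$. By dominated convergence, $\delta_n\to\delta$ in the sense that $\|\delta-\delta_n\|_1\to0$ and $\|\bar\delta-\bar\delta_n\|_2\to0$. By (2.6), $Q(\delta-\delta_n)\to0$. Step 3 and Parseval's identity give

$$\int(Y-Y')\cdot\delta_n=\int(\ln\bar g-\ln\bar g')\cdot\bar\delta_n-Q(\eta-\eta',\delta_n).$$

Since $g_\alpha=g'_\alpha e^{Y_\alpha-Y'_\alpha}$, the left integrand is nonnegative and increases with $n$. Write $\Delta(a,b)=(a-b)\ln(a/b)$, with $\Delta(0,0)=0$. In the limit,

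$$\sum_\alpha\int\Big[\kappa*\Delta(g_\alpha,g'_\alpha)-\Delta(\bar g_\alpha,\bar g'_\alpha)\Big]+Q(\eta-\eta',\delta)=0. \tag{3.2}$$

The function $\Delta$ is convex and homogeneous of degree one, so each bracket is nonnegative by Jensen's inequality. As $\kappa>0$, the bracket vanishes only if $g_\alpha$ is a constant multiple of $g'_\alpha$.

Adding the inequalities (2.8) for the two solutions gives $Q(\eta-\eta',(\psi-\psi')\mathbf e)\le0$. Since $\delta=\eta-\eta'-(\psi-\psi')\mathbf e$, it follows that

$$Q(\eta-\eta',\delta)\ge Q(\eta-\eta')\ge0 .$$

All terms in (3.2) therefore vanish, and $g_\alpha$ is a multiple of $g'_\alpha$. The factor is one, because $s(g_\alpha)$ and $s(g'_\alpha)$ are both integrable. ∎

### 3.2. Weak solutes

The exact linear response of the solvent is $h=-\chi*v$ [1]. The bridge preserves it, even at coexistence.

**Theorem 2.** *Let $\|\cdot\|=\|\cdot\|_1+\|\cdot\|_\infty$. If $\|v\|$ is sufficiently small, then $\psi[h]=0$ and $\|h+\chi*v\|\le C\|v\|^2$.*

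*Proof.* Put $q(x)=x-\ln(1+x)$. With $\psi=0$ the equations read

$$h=\chi*\big[-v+q(h)-\kappa*q(\bar h)\big].$$

Convolution with $\chi$ or $\kappa$ is bounded in the norm $\|\cdot\|$. For small arguments,

$$\|q(h)-q(h')\|\le C(\|h\|+\|h'\|)\,\|h-h'\| .$$

The right-hand side of the equation is therefore a contraction on a ball of radius $C\|v\|$. Its fixed point is admissible, obeys the stated estimate, and has $Q(h)\le C\|v\|^2$.

By (2.7), $|Q(h,\psi'\mathbf e)|\le C\|v\|\int|\nabla\psi'|$. For small $\|v\|$ this is at most $J[\psi']$, so $\psi=0$ satisfies (2.8). The fixed point is thus the solution of Theorem 1. ∎

### 3.3. Large Lennard-Jones spheres

Consider the family of spheres used in [6], as the solute-to-solvent size ratio grows. As in the SPC/E model, the sphere acts on the oxygen site $\alpha=1$ only:

$$v_1(\mathbf r)=V(\mathbf r/L),\qquad V(\mathbf x)=4\beta\varepsilon\,(|\mathbf x|^{-12}-|\mathbf x|^{-6}).$$

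On this scale the local pressure is $P-\rho u$. Thermodynamics requires vapour where it is negative, and compressed liquid elsewhere. For a liquid with linear compressibility the profile is

$$G=1-\chi_0V\ \text{ where }V<p,\qquad G=0\ \text{ where }V>p .$$

**Theorem 3.** *Fix $p$ with $\chi_0p<1$, and put $W=\min(V,p)$. As $L\to\infty$,*

$$L^{-3}F\to\int\big(W-\tfrac12\chi_0W^2\big)\,d\mathbf x ,$$

*and $g_\alpha(L\mathbf x)\to G(\mathbf x)$ in the sense of distributions for every site.*

*Proof.* Use the trial profile $g_\alpha=G(\mathbf r/L)$, with $\psi=1-\chi_0p$ where $V>p$ and $\psi=0$ elsewhere. Then $\eta=-\chi_0W_L\mathbf e$, where $W_L=W(\mathbf r/L)$.

The total variation is $O(L^2)$. By (2.4) and Fatou's lemma, $S=o(L^3)$. By (S3) and dominated convergence, $L^{-3}Q(\eta)\to\chi_0\int W^2$. Adding the pressure and potential terms gives the stated limit as an upper bound.

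For the lower bound put $\zeta=(W_L,0,\dots,0)^T\in H^1$. Substituting $g_1=1-\psi+\eta_1$ and completing the square gives

$$\begin{aligned}\mathcal F-\int W_L+\tfrac12\int\zeta\cdot M^{-1}\zeta={}&\sum_\alpha S[g_\alpha]+\tau\int|\nabla\psi|+\tfrac12Q(\eta+M^{-1}\zeta)\\&+\int(p-W_L)\,\psi+\int(v_1-W_L)\,g_1 .\end{aligned}$$

Every term on the right is nonnegative. Moreover $\|M^{-1}\|\le C(1+k)$, and $M^{-1}\to\chi_0\mathbf e\mathbf e^T$ as $k\to0$. Thus $(M^{-1}\zeta)(L\mathbf x)\to\chi_0W\mathbf e$ in $L^2$. This proves the limit of $F$, and shows that at the minimizer each term on the right is $o(L^3)$.

In the variable $\mathbf x$ we obtain three limits. By (2.6), $\eta\to-\chi_0W\mathbf e$ as a distribution. On $\{V<p\}$, $\psi\to0$. On $\{V>p\}$, $g_1\to0$, so there $\psi=1+\eta_1-g_1\to1-\chi_0p$. Since $\psi$ is bounded and $\{V=p\}$ has zero volume, $g_\alpha=1-\psi+\eta_\alpha\to G$. ∎

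The core therefore costs $P(1-\chi_0p/2)$ per unit volume. For water at 1 bar this differs from $P$ by about two parts in $10^5$.

### 3.4. Extended solutes and nanotubes

Let $K$ be a bounded open set with smooth boundary, and let $K_L=LK$. It need not be convex or connected. Consider potentials $v_\alpha\ge0$ that vanish farther than a fixed distance $a$ from $K_L$, with $v_1=\infty$ on $K_L$. The macroscopic free energy of such a solute is

$$\mathcal C_L=\min_{E\supset K_L}\big\{\tau\operatorname{Per}(E)+p|E|\big\},$$

where $E$ is the region free of liquid and $\operatorname{Per}(E)$ is its surface area. By the coarea formula [22], $\mathcal C_L$ is also the minimum of $J[\psi]$ over vapour fractions equal to one on $K_L$.

**Theorem 4.** *Let $pL\le p_0$. For large $L$,*

$$\mathcal C_L-CL\le F\le\mathcal C_L+CL^{3/2}\sqrt{\ln L},$$

*with $C$ independent of $L$. If $p=p_0/L$, every sequence $L\to\infty$ has a subsequence along which $g_\alpha(L\mathbf x)\to1-\psi_\infty(\mathbf x)$ as distributions, for all $\alpha$. Almost every level set $\{\psi_\infty>t\}$, $0<t<1$, minimizes $\tau\operatorname{Per}(E)+p_0|E|$ among sets $E\supset K$.*

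The range $pL\le p_0$ contains the regime in which pressure and surface tension compete. For ambient water they become comparable at about a micrometre.

*Proof.* Choose a smooth, compactly supported vector field $X$ with $|X|\le1$ that equals the outward normal on $\partial K$. Put $X_L=X(\mathbf r/L)$, so that $|\nabla X_L|\le C/L$. Note that $\mathcal C_L\le CL^2$.

*Lower bound.* Replace $\psi$ by one inside $K_L$. This removes the variation inside $K_L$. It increases the jump across $\partial K_L$ by at most the inner trace of $1-\psi$. The Gauss–Green formula for $(1-\psi)X_L$ gives

$$\int_{\partial K_L}(1-\psi)\le\int_{K_L}|\nabla\psi|+\int_{K_L}(1-\psi)\operatorname{div}X_L .$$

Consequently

$$\mathcal C_L\le J[\psi]+\frac CL\int_{K_L}(1-\psi).$$

In $K_L$ we have $g_1=0$, so $1-\psi=-\eta_1$. Apply (2.6) with $\zeta=\min\{1,\operatorname{dist}(\cdot,K_L^c)\}$. This function has $H^1$ norm $O(L^{3/2})$ and equals one on $K_L$ except for a volume $O(L^2)$. Hence

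$$\int_{K_L}(1-\psi)\le CL^{3/2}Q(\eta)^{1/2}+CL^2. \tag{3.3}$$

It follows that

$$\mathcal F\ge J[\psi]+\tfrac12Q(\eta)\ge\mathcal C_L-CL^{1/2}Q(\eta)^{1/2}-CL+\tfrac12Q(\eta)\ge\mathcal C_L-CL .$$

*Upper bound.* Let $1\le w\ll L$. The map $\mathbf r\mapsto\mathbf r+(w+a)X_L(\mathbf r)$ is a diffeomorphism that takes $K_L$ onto its $(w+a)$-neighbourhood. It changes areas and volumes by factors $1+O(w/L)$. The image $E$ of a set attaining $\mathcal C_L$ therefore satisfies $J[1_E]\le\mathcal C_L+CLw$.

Let $j_w$ be a standard mollifier of radius $w$, and put $f=1-j_w*1_E$. Take

$$g_\alpha=f^2,\qquad\psi=1-f^2 .$$

Then $\eta=0$. The potential term vanishes, because $f=0$ within distance $a$ of $K_L$.

Each set $E_t=\{f<t\}$ contains $K_L$, so $J[1_{E_t}]\ge\mathcal C_L$. The coarea formula gives $\int_0^1J[1_{E_t}]\,dt=J[1-f]\le J[1_E]$. Therefore

$$J[\psi]-\mathcal C_L=\int_0^12t\,\big(J[1_{E_t}]-\mathcal C_L\big)\,dt\le CLw .$$

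It remains to bound $S$. The mean $\bar g(\mathbf r)$ minimizes $\int\kappa(\mathbf r-\mathbf r')D(g(\mathbf r'),b)\,d\mathbf r'$ over $b$. We may therefore replace it by $b=\max(f(\mathbf r),1/L)^2$. Now use the standard inequality

$$D(x,y)\le\big(2+\ln^+(x/y)\big)(\sqrt x-\sqrt y)^2 ,$$

which is checked by differentiating twice in $\sqrt{x/y}$. Since $\kappa$ has a finite second moment,

$$S[f^2]\le C\ln L\,\Big(\int|\nabla f|^2+L^{-2}\,|\{f<1/L\}|\Big)\le C\ln L\,\Big(\frac{L^2}{w}+L\Big).$$

Here we used $|\nabla f|\le C/w$, $\int|\nabla f|\le\operatorname{Per}(E)\le CL^2$, and $|E|\le CL^3$ from the isoperimetric inequality. The choice $w=\sqrt{L\ln L}$ gives the upper bound.

*Densities.* At the minimizer, $Q(\eta)\le CL^2$ and $J[\psi]\le\mathcal C_L+o(L^2)$. The functions $\psi(L\mathbf x)$ have bounded variation, so a subsequence converges in $L^1_{\rm loc}$ to some $\psi_\infty$. By (3.3), $\psi_\infty=1$ on $K$. By lower semicontinuity and the coarea formula, almost all its level sets are minimizers. Finally, $\eta(L\mathbf x)\to0$ as a distribution by (2.6). ∎

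Now let $K$ be a tube. Its pore $T$ is a circular cylinder of radius $b$ and length $H$, disjoint from $K$, whose lateral surface lies in $\partial K$.

**Corollary (Kelvin law).** *In the limit of Theorem 4, the pore is empty if $p_0<2\tau/b$ and filled if $p_0>2\tau/b$, except for a fraction of its volume not exceeding*

$$\frac{b/H}{|1-p_0b/2\tau|}.$$

In physical units, the threshold for a long tube of inner radius $R$ is $P=2\gamma/R$.

*Proof.* For $Z\subset T$, let $\sigma(Z)$ be the area of lateral wall that $Z$ touches, and let $\operatorname{Per}(Z;T)$ be the area of its boundary inside $T$. The Gauss–Green formula for the transverse field $(x_1,x_2,0)/b$ gives

$$\big|\sigma(Z)-2|Z|/b\big|\le\operatorname{Per}(Z;T).$$

Let $E$ be a minimizer. First take $Z=T\setminus E$ and compare $E$ with $E\cup T$. The end discs add at most $2\pi b^2$ of area, so

$$\tau\big[\operatorname{Per}(Z;T)+\sigma(Z)-2\pi b^2\big]\le p_0|Z| .$$

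Hence $(2\tau/b-p_0)|Z|\le2\pi b^2\tau$. Next take $Z=T\cap E$ and compare $E$ with $E\setminus T$:

$$p_0|Z|\le\tau\big[\sigma(Z)-\operatorname{Per}(Z;T)+2\pi b^2\big].$$

Hence $(p_0-2\tau/b)|Z|\le2\pi b^2\tau$. Divide by $|T|=\pi b^2H$ and integrate over the level sets of $\psi_\infty$. ∎

### 3.5. Contact value at a hard sphere

For a hard solute, the counterpart of the first-peak height is the contact value. In the exact theory it is fixed by the derivative of the free energy [1,23]. The same relation holds here.

**Theorem 5.** *Let the solute exclude all sites from $r<R$, with $v=0$ outside. Then the cavity functions $e^{Y_\alpha}$ are continuous for $r>0$, the function $F(R)$ is locally Lipschitz, and for almost every $R$*

$$\frac{dF}{dR}=4\pi R^2\sum_\alpha g_\alpha(R^+). \tag{3.4}$$

*Proof.* The solution is radial by uniqueness. We have $Y\in L^2$, $\ln\bar g\in L^2$, and $|M\hat\eta|^2\le(C/k)\,\hat\eta^\dagger M\hat\eta$ for $k\ge1$. Hence $Y\in H^{1/2}(\mathbb R^3)$. By the radial Fourier transform, $z(t)=tY_\alpha(|t|)$ belongs to $H^{1/2}(\mathbb R)$.

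The Hausdorff–Young and Hölder inequalities give $\|z\|_n\le C\sqrt n\,\|z\|_{H^{1/2}}$ for $n\ge2$. For $r>R$ we have $r|h_\alpha|\le R(e^{|z|/R}-1)$. Therefore

$$\int_R^\infty r^2h_\alpha^2\,dr\le R^2\sum_{n\ge2}\frac{(2/R)^n}{n!}\,\|z\|_n^n<\infty .$$

Thus $\eta\in L^2$, and $M\eta\in H^1$ because $M=O(1/k)$ at large $k$. Also $\bar h\in H^{1/2}$. Since $\bar g$ is bounded below, $\ln\bar g\in H^{1/2}$ and $\kappa*\ln\bar g\in H^1$. So $Y$ is a radial $H^1$ function and is continuous for $r>0$. These estimates are uniform for $R$ in compact subsets of $(0,\infty)$, since $F(R)$ is increasing and finite.

Apply (3.1) with the potential of a sphere of radius $R'$. On the shell between $R$ and $R'$, take $\xi_\alpha=-e^{Y_\alpha}$ if $R'>R$ and $\xi_\alpha=e^{Y_\alpha}$ if $R'<R$. Elsewhere take $\xi=0$. Then

$$F(R')-F(R)\le4\pi\sum_\alpha\int_R^{R'}e^{Y_\alpha(r)}\,r^2dr+\tfrac12Q(\xi).$$

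By (2.6), $Q(\xi)\le C(\|\xi\|_{3/2}^2+\|\xi\|_1^2)=O(|R'-R|^{4/3})$. The inequality holds for both signs of $R'-R$. It gives the Lipschitz bound, and it gives (3.4) wherever $F$ is differentiable. ∎

For a ball, $\mathcal C_R=4\pi\tau R^2+\frac43\pi pR^3$. Integrate (3.4) from $R$ to $2R$ and use Theorem 4, with $pR$ bounded. Averaged over this range of radii with weight equal to the squared radius, the total contact density agrees with the macroscopic law [23]

$$\rho\sum_\alpha g_\alpha(R^+)=\beta P+\frac{2\beta\gamma}{R}$$

up to $O(R^{-3/2}\sqrt{\ln R})$.

### 3.6. Comparison with the exponential bridge

The HNC, KH and PSE-$n$ closures have the form

$$g_\alpha=\Phi(-v_\alpha+B_\alpha+h_\alpha-c_\alpha),\qquad\Phi(t)\ge1+t, \tag{3.5}$$

where $B$ is zero or a prescribed function, as in [6]. The failure of HNC to describe wetting transitions is known for simple fluids [24]. The following statement covers the whole class (3.5).

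**Proposition 6.** *Consider solutions of (3.5) and $h=\chi*c$ for solutes of size $L\to\infty$, with $c$ uniformly bounded. Suppose that $(v_\alpha-B_\alpha)(L\mathbf x)$ converges locally uniformly to a continuous function $V_\alpha(\mathbf x)$ on an open set $O$. Put $V=\sum_\alpha V_\alpha$. Then for every smooth $\zeta\ge0$ with compact support in $O$,*

$$\liminf_{L\to\infty}\int\zeta(\mathbf x)\,g_\alpha(L\mathbf x)\,d\mathbf x\ge\int\zeta\,(1-\chi_0V)\,d\mathbf x .$$

*Proof.* The inequality for $\Phi$ gives $c_\nu\ge B_\nu-v_\nu$. Put $\zeta_L=\zeta(\mathbf r/L)$. By (S1), $\|\chi_{\alpha\nu}*\zeta_L-\chi_0\zeta_L\|_1=o(L^3)$. Hence

$$\int\zeta_Lh_\alpha=\chi_0\sum_\nu\int\zeta_Lc_\nu+o(L^3)\ge-\chi_0L^3\int\zeta V+o(L^3).\qquad∎$$

A decaying exponential bridge, summed over the atoms of a wall, vanishes in the interior of a wide pore. Under the hypothesis of Proposition 6 the pore then has at least the bulk density at every pressure, whatever the fitted constants. This contradicts the Kelvin law for a repulsive wall.

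For LJ spheres, the bridge of [6] decays beyond $0.77$ of the position of the potential minimum. It therefore tends to zero for $|\mathbf x|>0.87$. The part of this region with $p<V<1/\chi_0$ is a shell of thickness proportional to $L$. It retains water although its local pressure is negative. With the bridge (2.2), this shell is dry by Theorem 3.

## 4. Conclusions

A solute-independent bridge functional for 3DRISM has been constructed from the susceptibility, pressure and surface tension of the solvent. Its free energy is convex. The equations have exactly one solution for every finite assembly of LJ atoms, with no restriction on the solvent density beyond (S1)–(S3).

The same functional gives the exact linear response, the contact theorem, and the local-equilibrium profile around large LJ spheres. For repulsive bodies of any smooth shape it gives the capillary free energy with an explicit error order, together with the Kelvin law for long tubes. Drying is thus compatible with convexity and the exact pair correlations, and a double-well free energy is not needed to obtain it.

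The functional has not been tested numerically. No claim is made that it is more accurate than [6,8,12] at molecular sizes, including the narrow nanotube studied in [6]. The large-solute limits are theorems about the proposed equations, and they are compared with standard thermodynamic laws rather than derived from a many-body Hamiltonian. The vapour is treated as empty, and metastable states are not described. Partial wetting of attractive walls and solutes with Coulomb tails are not covered by the limit theorems.
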